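# Unitary implementation of the Lewis–Riesenfeld transformation for the Mukhanov–Sasaki Hamiltonian on rough and inhomogeneous backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the canonical transformation associated with the Lewis–Riesenfeld invariant of the Mukhanov–Sasaki field is unitary on Fock space. The potential $V$ that replaces $z''/z$ may depend on space and time. It may be arbitrarily strong and need not have any derivatives. For $V$ in the scale-invariant spaces $L^p_\eta L^q_{\mathbf x}$, $1\le p\le2$, the transformation is implementable if and only if the Fourier transform of $V$, cut off at the time considered, is square integrable over timelike momenta. Every square integrable $V$ therefore qualifies, and we bound the resulting squeezing by $\int V^2$ with optimal growth. On homogeneous backgrounds a non-trivial squeezing is never globally implementable. We show that it is implementable in all bounded regions exactly when $z''/z$ is square integrable and the local variances are finite. For the gradients of the field and its momentum this covers the Bunch–Davies vacuum in de Sitter and slow-roll inflation, without an infrared cutoff.

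## I. Introduction

At linear order, the scalar perturbations of a spatially flat FLRW universe are described by one field $v$, which obeys [1]
$$
v''-\Delta v-Vv=0,\qquad V=\frac{z''}{z}. \tag{1.1}
$$
A prime denotes the derivative with respect to conformal time $\eta$, and $z$ is fixed by the background. We also allow real potentials $V(\eta,\mathbf x)$. These arise from the action $\frac12\int z^2(\mathcal R'^2-|\nabla\mathcal R|^2)$ with a position-dependent $z$, where $v=z\mathcal R$ and $V=(z''-\Delta z)/z$. They also describe test fields on conformally flat spacetimes.

For homogeneous $V$, each Fourier mode is a time-dependent oscillator. Its Lewis–Riesenfeld invariant [2] supplies a canonical transformation to an oscillator of constant frequency. Fahn, Giesel and Kobler [3] asked whether these transformations combine into a unitary operator on Fock space. They examined the Shale–Stinespring integral on de Sitter space and found that, for the target frequency $k=|\mathbf k|$, it converges in the ultraviolet and diverges in the infrared. They replaced the transformation by the identity below a cutoff and left other backgrounds open. Related mode-by-mode constructions appear in [4–6].

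Several neighbouring results are known. On compact slices of dimension at most three, the dynamics is unitary for a mass that is constant in space and sufficiently differentiable in time [7]. On smooth FLRW backgrounds, adiabatic vacua are locally quasi-equivalent [8]. The study of inhomogeneous external fields goes back to [9]. Dereziński [10] verifies the implementability of the dynamics and of the scattering operator for a massive field and a Schwartz potential, and [11] treats massive fields on asymptotically flat spacetimes. The quantity $\int V^2$ appears in the perturbative particle number [12] and, for homogeneous backgrounds, in exact trace identities [13]. We are not aware of an earlier necessary and sufficient criterion for rough inhomogeneous potentials.

Our main result is such a criterion. We consider
$$
V\in L^p(\mathbb R_\eta;L^q(\mathbb R^3)),\qquad \frac1p+\frac3q=2,\qquad 1\le p\le2, \tag{1.2}
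$$
and write $\|V\|_{p,q}$ for the norm. These norms are invariant under the scaling symmetry of (1.1). The range of $p$ is the whole range in which the underlying Strichartz estimate holds. We prove that the exact pair-creation coefficient differs from its first Born term by a Hilbert–Schmidt operator, however large $V$ is. The Born term alone therefore decides implementability.

The idea of placing a time-dependent evolution in a Schatten class by means of Strichartz estimates for orthonormal functions is due to Frank, Lewin, Lieb and Seiringer [14]. The estimate we need is that of Frank and Sabin [15]. Applied directly, it gives only the Schatten exponent 4, whereas Fock space requires the exponent 2. The gap is closed by treating the Born term separately.

Section II defines the transformation without using Fourier modes. Section III constructs it on the one-particle Hilbert space, and Section IV derives the criterion and the bounds. Section V treats homogeneous backgrounds, and Section VI applies the results to quasi-de Sitter spacetime and to singular features. We conclude in Section VII.

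## II. Phase space formulation and time-dependent canonical transformations

Let $\omega=\sqrt{-\Delta}$ and $\pi=v'$. We use the coordinates
$$
X=(X_1,X_2)=(\omega^{1/2}v,\ \omega^{-1/2}\pi)\in\mathcal P:=L^2(\mathbb R^3,\mathbb R)\oplus L^2(\mathbb R^3,\mathbb R),
$$
and identify $\mathcal P$ with $\mathfrak h=L^2(\mathbb R^3,\mathbb C)$ through $a=(X_1+iX_2)/\sqrt2$. The target Hamiltonian is $H_0=\frac12\int(\pi^2+|\nabla v|^2)$, with flow $e^{-i\eta\omega}$.

Fix an initial time $\eta_0\ge-\infty$. Let $S(\eta)$ be the evolution of (1.1) in the interaction picture, with $S(\eta_0)=1$, and put $\Phi(\eta)=e^{-i\eta\omega}S(\eta)$. Section III shows that these are bounded symplectic maps. The function $I_{LR}(\eta)=H_0\circ\Phi(\eta)^{-1}$ is then constant along solutions.

To extract the Lewis–Riesenfeld transformation we use the Iwasawa factorization of $\Phi$. Write
$$
\Phi\Phi^T=\begin{pmatrix}A&C^T\\ C&D\end{pmatrix},\qquad \xi:=A^{1/2},\qquad B:=CA^{-1}.
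$$
This matrix is positive, invertible and symplectic. Hence $AC=C^TA$ and $AD-(C^T)^2=1$, which means that $B=B^T$ and $D=A^{-1}+BAB$. It follows that
$$
\Gamma(\eta):=\begin{pmatrix}\xi&0\\ B\xi&\xi^{-1}\end{pmatrix} \tag{2.1}
$$
is symplectic and satisfies $\Gamma\Gamma^T=\Phi\Phi^T$. Therefore
$$
\Phi=\Gamma O, \tag{2.2}
$$
where $O$ is orthogonal and symplectic, that is, unitary on $\mathfrak h$.

For $V=g(\eta)$ the construction can be carried out mode by mode. Let $u_k$ solve
$$
u_k(\eta)=e^{-ik\eta}+\int_{\eta_0}^\eta\frac{\sin k(\eta-s)}{k}\,g(s)u_k(s)\,ds. \tag{2.3}
$$
Then $\xi$ is multiplication by $\xi_k=|u_k|$, which solves the Ermakov equation $\xi_k''+(k^2-g)\xi_k=k^2\xi_k^{-3}$. Moreover $B\xi=\xi_k'/k$, and $O=u_k/|u_k|$ is a phase with derivative $-k/\xi_k^2$. Thus $\Gamma$ is the transformation of [3], up to the convention of taking its inverse, and $O$ encodes the time rescaling used there. For $\eta_0=-\infty$, the function $u_k/\sqrt{2k}$ is the Bunch–Davies mode.

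## III. One-particle Hilbert space

Let $\mathfrak S^r$ denote the Schatten class with norm $\|\cdot\|_r$, so that $\mathfrak S^2$ is the Hilbert–Schmidt class. Unspecified constants $C$ may change from line to line.

### A. Schatten estimates for the free field

Define maps from $\mathfrak h$ to functions on spacetime by
$$
(Eb)(\eta)=(2\omega)^{-1/2}e^{-i\eta\omega}b,\qquad (\bar Eb)(\eta)=(2\omega)^{-1/2}e^{i\eta\omega}b .
$$
The operator $i(EE^*-\bar E\bar E^*)$ has the kernel $\omega^{-1}\sin\omega(\eta-s)$. The retarded Green operator $G$ is the part of this kernel with $\eta>s$.

We use three published estimates.

1. *Frank–Sabin* [15, Theorem 3, for the cone in $\mathbb R^4$]: $\|w(EE^*+\bar E\bar E^*)\bar w\|_4\le C\|w\|^2_{L^4(\mathbb R^4)}$.
2. *Cwikel* [16]: $f\omega^{-1/2}$ lies in the weak Schatten class of exponent 6, with norm at most $C\|f\|_{L^6(\mathbb R^3)}$. In particular $\|f\omega^{-1/2}\|_8\le C\|f\|_{L^6}$.
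3. *Triangular truncation* [17]: for any finite family of mutually orthogonal projections, $\|\sum_{i>j}P_iTP_j\|_4\le C\|T\|_4$, with $C$ independent of the family.

We first show that, for all exponents in (1.2),
$$
\|E^*VE\|_4\le C\|V\|_{p,q}. \tag{3.1}
$$
For $(p,q)=(2,2)$, the first estimate and positivity give $\||V|^{1/2}E\|_8^2\le C\|V\|_{L^2}$, and Hölder's inequality gives (3.1). For $(p,q)=(1,3)$ we write
$$
E^*VE=\tfrac12\int e^{i\eta\omega}\,\omega^{-1/2}V(\eta)\,\omega^{-1/2}e^{-i\eta\omega}\,d\eta
$$
and apply the second estimate under the integral. Complex interpolation of the linear map $V\mapsto E^*VE$ gives the intermediate exponents. Mixed-norm estimates of this type are studied systematically in [18].

Applying (3.1) to $|w|^2$, and using complex conjugation for $\bar E$, we obtain
$$
\|wE\|_8+\|w\bar E\|_8\le C\|w\|_{2p,2q}. \tag{3.2}
$$
Hence $T=iw_1(EE^*-\bar E\bar E^*)w_2$ lies in $\mathfrak S^4$.

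Suppose first that $w_1,w_2$ are bounded with compact support, and let the $P_i$ project onto consecutive time slabs. Then $\sum_{i>j}P_iTP_j$ converges in norm to $w_1Gw_2$ as the mesh tends to zero. Indeed, the difference is block diagonal and $\|\omega^{-1}\sin\omega\tau\|\le|\tau|$. The third estimate, lower semicontinuity of the Schatten norm and density now yield
$$
\|w_1Gw_2\|_4\le C\|w_1\|_{2p,2q}\|w_2\|_{2p,2q}. \tag{3.3}
$$

### B. Time-dependent Bogoliubov maps

Fix $\eta$ and set $V$ to zero outside $(\eta_0,\eta)$. We write $V_\eta$ when this cutoff needs emphasis. Put
$$
w_1=|V|^{1/2},\qquad w_2=\operatorname{sgn}(V)|V|^{1/2},\qquad K=w_1Gw_2 .
$$
By (3.2) and (3.3) there is a constant $c$, independent of $V$, such that
$$
\|w_iE\|_8^2,\quad \|w_i\bar E\|_8^2,\quad \|K\|_4\ \le\ c\,\|V\|_{p,q}. \tag{3.4}
$$

The operator $1-K$ is invertible for every $V$ in (1.2). To see this, divide the time axis into finitely many slabs on each of which $c\|V\|_{p,q}\le\frac12$. Since $G$ is retarded, $K$ is block triangular, and its diagonal blocks have norm at most $\frac12$.

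Equation (1.1) with initial datum $b\in\mathfrak h$ is the integral equation
$$
v=Eb+\bar E\bar b+GVv .
$$
We solve it in $\mathcal X=L^{2p'}_\eta L^{2q'}_{\mathbf x}$, where $p',q'$ are the conjugate exponents. Taking the supremum over the left weight in (3.2) and (3.3) shows that $E$, $\bar E$ and $Gw_2$ map boundedly into $\mathcal X$. By Hölder's inequality, $w_1$ maps $\mathcal X$ into $L^2$. The equation therefore has a unique solution in $\mathcal X$, determined by
$$
w_1v=(1-K)^{-1}w_1(Eb+\bar E\bar b).
$$

The field equation gives $a'=-i\omega a+i(2\omega)^{-1/2}Vv$. In the interaction picture this integrates to $S(\eta)b=b+iE^*Vv$. Thus $S(\eta)b=\alpha b+\beta\bar b$, with
$$
\alpha=1+iE^*w_2(1-K)^{-1}w_1E,\qquad \beta=iE^*w_2(1-K)^{-1}w_1\bar E. \tag{3.5}
$$

By (3.2) and (3.3), these operators depend continuously in norm on $V$. For $V\in C_c^\infty$ the evolution is symplectic and invertible, and it composes over consecutive time intervals. By density, these properties hold for every $V$ in (1.2). The construction includes $\eta=+\infty$, where $S$ is the scattering operator.

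## IV. Implementing the transformation on the bosonic Fock space

Let $\mathcal F$ be the Fock space over $\mathfrak h$, with vacuum $\Omega$. By Shale's theorem [19], a bounded symplectic map is unitarily implementable on $\mathcal F$ if and only if its coefficient $\beta$ is Hilbert–Schmidt. In that case write the singular values of $\beta$ as $\sinh r_j$, with $r_1\ge r_2\ge\dots\ge0$. The particle number and the vacuum persistence probability are
$$
N=\sum_j\sinh^2r_j,\qquad P=\prod_j\frac1{\cosh r_j}. \tag{4.1}
$$
The maps $S$, $\Phi$ and $\Gamma$ differ by unitary operators on $\mathfrak h$, see (2.2). They are therefore implementable simultaneously and have the same $r_j$.

### A. Reduction to the Born term

Let $\beta_1=iE^*V\bar E$. Equation (3.5) gives
$$
\beta-\beta_1=i\,(E^*w_2)\,K\,(1-K)^{-1}\,(w_1\bar E).
$$
The four factors lie in $\mathfrak S^8$, $\mathfrak S^4$, the bounded operators and $\mathfrak S^8$, respectively. Since $\frac18+\frac14+\frac18=\frac12$, Hölder's inequality and (3.4) give
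$$
\|\beta-\beta_1\|_2\le c^2\|V\|_{p,q}^2\,\|(1-K)^{-1}\|<\infty. \tag{4.2}
$$
No smallness of $V$ has been used. It remains to decide when $\beta_1$ is Hilbert–Schmidt.

### B. The Born term and timelike momenta

Let $\tilde V(\ell)=\int e^{i(\ell_0\eta-\boldsymbol\ell\cdot\mathbf x)}V\,d^4x$, understood as a distribution, and let $\mathcal C=\{\ell_0>|\boldsymbol\ell|\}$. Define
$$
Q(V)=\frac1{8\pi}\int_{\mathcal C}|\tilde V(\ell)|^2\,\frac{d^4\ell}{(2\pi)^4}, \tag{4.3}
$$
with $Q(V)=\infty$ unless the restriction of $\tilde V$ to the open cone $\mathcal C$ is an $L^2$ function. We claim that $\|\beta_1\|_2^2=Q(V)$, whether or not this is finite.

For $V\in C_c^\infty$, the amplitude with which $\beta_1$ creates the pair $(\mathbf k,\mathbf k')$ is
$$
\frac{i\,\tilde V(k+k',\mathbf k+\mathbf k')}{(2\pi)^3\sqrt{4kk'}} . \tag{4.4}
$$
The massless two-body phase space is constant:
$$
\int\frac{d^3k\,d^3k'}{(2\pi)^6\,4kk'}\,h(k+k',\mathbf k+\mathbf k')=\frac1{8\pi}\int_{\mathcal C}h(\ell)\,\frac{d^4\ell}{(2\pi)^4}. \tag{4.5}
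$$
This proves the claim for smooth $V$, and by density for all $V\in L^2$. Because $V$ is real, $|\tilde V|$ is even, and Plancherel's theorem gives
$$
Q(V)\le\frac1{16\pi}\int V^2\,d^4x. \tag{4.6}
$$

Now let $V$ be any potential in (1.2). Away from pairs of momenta that vanish or point in the same direction, the map $(\mathbf k,\mathbf k')\mapsto(k+k',\mathbf k+\mathbf k')$ is a submersion onto $\mathcal C$. On that open set, (4.4) holds in the sense of distributions. If $\beta_1$ is Hilbert–Schmidt, the pullback of $\tilde V$ is a function, and (4.5) gives $Q(V)\le\|\beta_1\|_2^2$.

For the converse we must exclude a contribution concentrated on parallel momenta. Suppose $Q(V)<\infty$. Let $V_1\in L^2$ be the real function whose Fourier transform equals $\tilde V$ on $\mathcal C\cup(-\mathcal C)$ and vanishes elsewhere, and put $V_2=V-V_1$. For $0<\lambda<1$, the function $V_2^\lambda(\eta,\mathbf x)=V_2(\lambda\eta,\mathbf x)$ has Fourier support in $\{|\ell_0|\le\lambda|\boldsymbol\ell|\}$.

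Take $f,f'$ with Fourier transforms in $C_c^\infty(\mathbb R^3\setminus\{0\})$. The product $(Ef)(Ef')$ lies in $L^2\cap L^{p'}L^{q'}$. Its Fourier support is a compact subset of $\overline{\mathcal C}\setminus\{0\}$, which is disjoint from that of $V_2^\lambda$. Its pairing with $V_2^\lambda$ therefore vanishes, and so $E^*V_2^\lambda\bar E=0$.

Dilations are continuous in $L^pL^q$ and in $L^2$. Letting $\lambda\to1$ and using (3.2), we find $E^*V_2\bar E=0$. Hence $\beta_1$ is the Born term of $V_1$, and $\|\beta_1\|_2^2=Q(V_1)=Q(V)$. Together with (4.2), this proves our main result.

**Result 1.** *Let $V$ be a real potential in one of the spaces (1.2). The Lewis–Riesenfeld transformation $\Gamma(\eta)$ and the evolution $\Phi(\eta)$ are unitarily implementable on $\mathcal F$ if and only if $Q(V_\eta)<\infty$. The scattering operator is implementable if and only if $Q(V_\infty)<\infty$.*

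If $\hat U(\eta)$ implements $\Phi(\eta)$, the quantum invariant is $\hat I_{LR}(\eta)=\hat U(\eta)\hat H_0\hat U(\eta)^*$. It is self-adjoint and unitarily equivalent to the time-independent oscillator Hamiltonian, and its ground state is $\hat U(\eta)\Omega$.

### C. Square integrable backgrounds

Take $p=q=2$ and put $M=\int V^2\,d^4x$. By (4.6), the criterion holds at all times. If $c\sqrt M\le\frac12$, then (4.2) and (4.6) give
$$
\big|\,\|\beta\|_2-\sqrt{Q(V)}\,\big|\le2c^2M,\qquad \|r\|_{\ell^2}\le\|\beta\|_2\le c_1\sqrt M, \tag{4.7}
$$
with $c_1=c+(16\pi)^{-1/2}$. In particular, the perturbative formula $N\approx Q(V)$ of [12] holds with an error $O(M^{3/2})$ that is uniform in the shape of $V$.

For general $M>0$, divide time into $n=\lceil4c^2M\rceil$ slabs, each carrying $\int V^2=M/n$. Then $S=S_n\cdots S_1$, and (4.7) applies to every factor.

As a real linear map, $S$ has singular values $e^{\pm r_j}$. The norm of its $m$-th exterior power is therefore $\exp(r_1+\dots+r_m)$. This norm is submultiplicative, so
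$$
\sum_{j\le m}r_j(S)\le\sum_{j\le m}\sum_{i=1}^nr_j(S_i)\qquad\text{for every }m.
$$
Such a weak majorization implies the corresponding inequality for $\ell^2$ norms. Hence
$$
\|r(S)\|_{\ell^2}\le\sum_i\|r(S_i)\|_{\ell^2}\le c_1\sqrt{nM}\le c_1\big(\sqrt M+2cM\big).
$$
To pass to (4.1), we use $\log\cosh r\le r^2/2$ and the superadditivity of $t\mapsto\sinh^2\sqrt t$.

Both powers of $M$ are attained. For small $M$, apply (4.7) to $V=\epsilon V_0$ with $Q(V_0)>0$. For large $M$, choose $U\in C_c^\infty(\mathbb R^3)$ such that $-\Delta-U$ has an eigenvalue $-\kappa^2<0$, with eigenfunction $\psi$. Let $V=U$ for $0<\eta<T$ and $V=0$ otherwise. Since $\psi\in H^1\cap L^1$, the solution $e^{\kappa\eta}\psi$ has data in $\mathcal P$. Thus $r_1\ge\kappa T=\kappa M/\|U\|_{L^2}^2$.

**Result 2.** *For every real $V\in L^2(\mathbb R^4)$, the transformation $\Gamma(\eta)$ is unitarily implementable at all times, and so is the scattering operator. With a universal constant $C$,*
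$$
\Big(\sum_jr_j^2\Big)^{1/2}\le C(\sqrt M+M),\qquad N\le\sinh^2\!\big(C(\sqrt M+M)\big),\qquad P\ge e^{-C(M+M^2)}. \tag{4.8}
$$
*The first two bounds are optimal for all $M$, up to the value of $C$.*

Section VI shows that automatic implementability fails for every $p<2$.

## V. Homogeneous backgrounds and the Bunch–Davies vacuum

Let $V=g(\eta)$ with $g\in L^1(\eta_0,\eta)$. If $\eta_0=-\infty$, we also assume that $g$ is square integrable near $-\infty$. The pair-creation coefficient of $\Gamma$ is then a multiplier $h_k$ in momentum space, with
$$
|h_k|^2=\tfrac14\big[(\xi_k-\xi_k^{-1})^2+\xi_k'^2/k^2\big].
$$
A multiplication operator on $L^2(\mathbb R^3)$ is compact only if it vanishes. So $\Gamma$ is not implementable on $\mathcal F$ unless $h=0$. This also applies to the map with an infrared cutoff proposed in [3]. The integral $\int|h_k|^2d^3k$ evaluated there measures a particle density and is not the Hilbert–Schmidt norm.

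We therefore consider bounded regions. For a ball $\mathcal B$, take the test vectors
$$
Y=(\omega^{-1/2}f_1,\ \omega^{1/2}f_2),\qquad f_i\in C_c^\infty(\mathcal B,\mathbb R),
$$
and let $\mathcal K$ be their closure in $\mathcal P$. The corresponding Weyl operators are $W(Y)=\exp i(\hat v(f_1)+\hat\pi(f_2))$. The transformation acts on test vectors by
$$
\Gamma^TY=\big(\xi_kY_1+k^{-1}\xi_k'Y_2,\ \xi_k^{-1}Y_2\big).
$$
We call $\Gamma$ *locally implementable* if, for every ball, $\Gamma^TY\in\mathcal P$ for all such $Y$ and some unitary $U_{\mathcal B}$ on $\mathcal F$ satisfies $U_{\mathcal B}^*W(Y)U_{\mathcal B}=W(\Gamma^TY)$.

The infrared behaviour enters through
$$
J_n=\int_{k<1}\big(|u_k|^2+|u_k'|^2\big)\,k^{2n-1}\,d^3k,\qquad |u_k'|^2=\xi_k'^2+k^2\xi_k^{-2}. \tag{5.1}
$$
For finite $\eta_0$ these integrals converge for $n\ge0$, because (2.3) keeps $u_k$ and $u_k'$ bounded as $k\to0$. In the ultraviolet, one iteration of (2.3) gives, for $k\ge1$,
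$$
\begin{aligned}
\xi_k^2-1&=\frac1k\int_{\eta_0}^\eta g(s)\sin2k(\eta-s)\,ds+O(k^{-2}),\\
\frac{\xi_k\xi_k'}k&=\frac1k\int_{\eta_0}^\eta g(s)\cos2k(\eta-s)\,ds+O(k^{-2}).
\end{aligned} \tag{5.2}
$$

Following [8], we use the theorem of Araki and Yamagami [20]. It states that two quasifree states are quasi-equivalent if and only if two conditions hold. Their covariances must induce the same topology on the test space. In a scalar product inducing that topology, the square roots of the operators representing their two-point functions must differ by a Hilbert–Schmidt operator.

### A. Construction of the local unitary operators

Assume $g\in L^2(\eta_0,\eta)$ and $J_0<\infty$. By (5.2) and Plancherel's theorem, the multipliers $\xi_k-1$, $\xi_k^{-1}-1$ and $\xi_k'/k$ lie in $L^2(\{k>1\},d^3k)$.

Choose $\chi\in C_c^\infty$ equal to one on $\mathcal B$. On $\mathcal K$ we have $Y_i=\omega^\sigma\chi\omega^{-\sigma}Y_i$, with $\sigma=-\frac12$ for $i=1$ and $\sigma=\frac12$ for $i=2$. For any multiplier $m$,
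$$
\begin{aligned}
\|m\,\omega^\sigma\chi\,\omega^{-\sigma}\|_2^2&=C\iint|m(k)|^2k^{2\sigma}|\hat\chi(\mathbf k-\mathbf k')|^2k'^{-2\sigma}\,d^3k\,d^3k'\\
&\le C\int|m(k)|^2\Big(\frac k{1+k}\Big)^{2\sigma}d^3k .
\end{aligned} \tag{5.3}
$$
For the three entries of $\Gamma^T-1$, the region $k<1$ is controlled by $J_0$. Hence $\Gamma^T-1$ is Hilbert–Schmidt on $\mathcal K$. Since $\Gamma^T$ is injective, it is also bounded below on $\mathcal K$, which gives the first condition of [20].

Let $\Lambda$ be the complex linear extension of $Y\mapsto(Y_1+iY_2)/\sqrt2$ to the complexification of $\mathcal K$. The two-point functions of the vacuum and of the transformed vacuum are $\|\Lambda Y\|^2$ and $\|\Lambda\Gamma^TY\|^2$. The square roots to be compared are thus $|\Lambda|$ and $|\Lambda\Gamma^T|$. The inequality $\||T|-|T'|\|_2\le\sqrt2\,\|T-T'\|_2$ of [21] gives the second condition.

The representations $Y\mapsto W(Y)$ and $Y\mapsto W(\Gamma^TY)$ on $\mathcal F$ are multiples of the GNS representations of these two states. They are therefore quasi-equivalent.

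Each commutant contains the Weyl operators of a canonical pair localized in a ball disjoint from $\mathcal B$, transformed by $\Gamma^T$ in the second case. By the Stone–von Neumann theorem these generate a type $\mathrm I_\infty$ factor, so both commutants are properly infinite. Quasi-equivalent representations on a separable Hilbert space with properly infinite commutants are unitarily equivalent [22]. This provides $U_{\mathcal B}$.

Suppose now that we admit only test functions with $\int f_1=\int f_2=0$, such as those used to smear $\nabla\hat v$ and $\nabla\hat\pi$. For $k<1$ we may then replace $\hat\chi(\mathbf k-\mathbf k')$ in (5.3) by $\hat\chi(\mathbf k-\mathbf k')-\hat\chi(-\mathbf k')$. This gains a factor $k^2$ in the integral, and the argument goes through with $J_1$ in place of $J_0$.

### B. Necessity of the conditions

Suppose that $\Gamma$ is locally implementable. Choosing $f_i$ whose Fourier transforms have no zeros for $k\le1$, we see that $\Gamma^TY\in\mathcal P$ forces $J_0<\infty$.

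By [20], the difference of the two-point functions is Hilbert–Schmidt on $\mathcal K$. Let $d(\mathbf x)$ be the inverse Fourier transform of $(\xi_k^2-1)/k$. Multiplication by $\chi\in C_c^\infty(\mathcal B)$ is bounded on $\dot H^{-1/2}(\mathbb R^3)$. The field–field block therefore gives
$$
\chi(\mathbf x)\,d(\mathbf x-\mathbf y)\,\chi(\mathbf y)\in\dot H^{1/2}\otimes\dot H^{1/2}.
$$
Evaluate the Fourier transform of this kernel at the momenta $\mathbf k\pm\mathbf P/2$. The result is the Fourier transform at $\mathbf k$ of $d\,\chi_{\mathbf P}$, where
$$
\chi_{\mathbf P}(\mathbf r)=\int e^{-i\mathbf P\cdot\mathbf R}\,\chi(\mathbf R+\mathbf r/2)\,\chi(\mathbf R-\mathbf r/2)\,d^3R .
$$
For $|\mathbf P|\le1\le k$, the Sobolev weight $|\mathbf k+\mathbf P/2|\,|\mathbf k-\mathbf P/2|$ is at least $k^2/4$. Hence $d\,\chi_{\mathbf P}\in H^1$ for almost every $|\mathbf P|\le1$. On a given compact set, $\chi_{\mathbf P}$ has no zeros if $\chi\ge0$ equals one on a sufficiently large ball and $\mathbf P$ is small. Since $\mathcal B$ is arbitrary, $d\in H^1_{\rm loc}$.

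Write $g=g_1+g_2$, with $g_1$ supported in a finite interval $[\eta-T,\eta]$ and $g_2\in L^1\cap L^2$. Put
$$
F(k)=\frac1k\int g_1(s)\sin2k(\eta-s)\,ds .
$$
The function $(\xi_k^2-1-F)/k$ is integrable over $k<1$, so this region contributes a smooth function to $d$. By (5.2), the region $k>1$ contributes an $H^1$ function. Thus the inverse Fourier transform $d_1$ of $F/k$ lies in $H^1_{\rm loc}$.

For $\rho=|\mathbf x|>2T$, explicit integration gives
$$
d_1(\mathbf x)=\frac1{4\pi^2\rho}\int g_1(s)\log\frac{\rho+2(\eta-s)}{\rho-2(\eta-s)}\,ds .
$$
This is smooth, with gradient $O(\rho^{-3})$ at infinity. Consequently $\nabla d_1\in L^2(\mathbb R^3)$, which means $\int_0^\infty k^2F^2\,dk<\infty$. Plancherel's theorem for the sine transform gives $g_1\in L^2$.

**Result 3.** *Under the assumptions of this section, $\Gamma(\eta)$ is locally implementable if and only if $z''/z\in L^2(\eta_0,\eta)$ and $J_0<\infty$. The second condition is automatic for finite $\eta_0$. For test functions of zero mean, $z''/z\in L^2(\eta_0,\eta)$ and $J_1<\infty$ suffice.*

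## VI. Applications

### A. Quasi-de Sitter spacetime

Take $g=(\nu^2-\frac14)/\eta^2$ with $\nu>\frac12$, $\eta<0$ and $\eta_0=-\infty$. Then $g\in L^1\cap L^2$ on $(-\infty,\eta)$, and up to a constant phase
$$
u_k=\sqrt{-\pi k\eta/2}\;H^{(1)}_\nu(-k\eta).
$$
As $k\to0$, both $|u_k|$ and $|u_k'|$ behave like $k^{1/2-\nu}$. Hence $J_n$ converges exactly when $\int_0^1k^{2+2n-2\nu}dk$ does.

By Result 3, the Bunch–Davies transformation is locally implementable on all observables exactly for $\nu<\frac32$. The failure for $\nu\ge\frac32$ is the infrared divergence of Ford and Parker [23].

On observables of zero mean, it is implementable exactly for $\nu<\frac52$. For $\nu\ge\frac52$, a test function with non-zero dipole moment has infinite variance. The admissible range contains de Sitter space, $\nu=\frac32$, and the slow-roll values near it. In these cases the transformation of [3] is implemented on the field and momentum gradients in every bounded region, with no mode modified.

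### B. Singular features in the background

Let $V=g(\eta)\chi(\mathbf x)$, where $g\in L^1$ has compact support and $0\ne\chi\in C_c^\infty$. Result 1 applies with $(p,q)=(1,3)$. Taking $\eta$ after the support of $g$, we have
$$
Q(V)\propto\int_0^\infty|\tilde g(\ell_0)|^2\int_{|\boldsymbol\ell|<\ell_0}|\hat\chi(\boldsymbol\ell)|^2\,d^3\ell\,d\ell_0 .
$$
The inner integral tends to a positive constant and $\tilde g$ is bounded. So $\Gamma(\eta)$ is implementable if and only if $g\in L^2$.

Choosing $g\in L^p\setminus L^2$ gives a counterexample in each space (1.2) with $p<2$. Thus $L^2(\mathbb R^4)$ is the only one of these spaces in which implementability is automatic.

For example, consider a feature $g\sim|\eta-\eta_*|^{-\gamma}$ with $0<\gamma<1$. The classical evolution exists throughout this range, but it can be implemented across $\eta_*$ exactly when $\gamma<\frac12$. By Result 3, the same threshold governs local implementability for a homogeneous feature.

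## VII. Conclusions

We have obtained a necessary and sufficient condition for the Lewis–Riesenfeld transformation to be unitary on Fock space. It holds for potentials of any strength in the scale-invariant spaces (1.2), and it requires neither symmetry nor a solution of the Ermakov equation. All terms beyond the first Born approximation sum to a Hilbert–Schmidt operator, so only the timelike Fourier components of $V$ decide the question. For square integrable potentials the condition always holds, and $\int V^2$ controls the total squeezing and the particle number with optimal growth.

For the homogeneous backgrounds of [3], infinite volume rules out a global unitary operator, with or without an infrared cutoff. In bounded regions, square integrability of $z''/z$ is the exact ultraviolet condition and finiteness of the local variances is the exact infrared condition. De Sitter and slow-roll inflation are covered once the observables are restricted to gradients.

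We have not shown that the bound on $P$ in (4.8) is optimal. In the homogeneous setting of [13], the density of $-\log P$ is linear in $\int V^2d\eta$. Whether $-\log P\le C\int V^2d^4x$ holds for every inhomogeneous potential is not settled here. Our proofs also use the fixed principal part of (1.1), and they do not cover a position-dependent sound speed.
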